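\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{hyp}[prop]{Assumption}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Pt}{\mathbb{P}_\theta}
\newcommand{\Id}{\mathbb{I}_p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epshat}{\widehat{\varepsilon}}
\newcommand{\bhat}{\widehat{\beta}}
\newcommand{\Vhat}{\widehat{V}}
\newcommand{\Ohat}{\widehat{\Omega}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\TEE}{\Theta_{\mathrm{EE}}}
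\newcommand{\Tstrict}{\Theta_{\mathrm{EE}}^{\mathrm{strict}}}
\newcommand{\Kreg}{K_{\mathrm{reg}}}
\newcommand{\lreg}{\lambda_{\mathrm{reg}}}
\newcommand{\Rlin}{R_{\mathrm{lin}}}
\newcommand{\Rvar}{R_{\mathrm{var}}}
\newcommand{\CI}{\mathrm{CI}^{\mathrm{Edg}}_u(1-\alpha,n)}

\title{Can we have it more simply?\\
A short proof of non-asymptotic validity and\\
asymptotic exactness in linear regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Derumigny, Girard and Guyonvarch built a closed-form confidence interval for a linear combination of regression coefficients that is \textit{non-asymptotically valid} and \textit{asymptotically exact uniformly} (NAVAE) under moment conditions.
We give a short, self-contained proof of their result, for the same interval, the same constants and the same classes of distributions.
Pointwise exactness, efficiency and uniform exactness all follow from one deterministic estimate, which bounds the error of the enlarged variance estimator by a single random number.
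Markov's inequality is enough to control that number, and no case distinction on the moments of the regressors is needed.
The shorter argument also gives more.
For suitable tuning parameters, the coverage exceeds the nominal level by $O(n^{-2/7})$, where the known rates ranged from $n^{-2/11}$ to $n^{-1/5}$.
This order is optimal for the interval.

\medskip
\noindent\textbf{Keywords}: finite-sample inference; sandwich variance estimator; coverage error.

\noindent\textbf{MSC Classification}: 62G15; 62J05.
\end{abstract}

\section{Introduction}

The usual confidence interval for a regression coefficient combines a Gaussian quantile with the sandwich variance estimator of \cite{white}.
Its coverage is right in the limit, but it can fall short of the nominal level at any given sample size, and some restriction on the model is needed to prevent this \cite{bahadur}.
Derumigny, Girard and Guyonvarch \cite{DGG} showed that known bounds on a few moments suffice.
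They enlarge the usual interval by explicit terms and prove three theorems about the result (their Theorems~4.3, 4.4 and~4.7):
\begin{enumerate}
\item[(i)] it is valid at every sample size;
\item[(ii)] it is asymptotically exact pointwise and has the limiting width of the usual interval, even when the assumed bounds are wrong;
\item[(iii)] it is asymptotically exact uniformly, at an explicit rate.
\end{enumerate}
We reprove all three statements in full, the third with a better rate.

\medskip

Most of the work in \cite{DGG} goes into (iii).
The four terms of the variance correction are bounded one by one, the empirical fourth moment of the regressors is controlled by the Marcinkiewicz--Zygmund inequality, and three cases are distinguished according to how many moments the regressors have.
An optimization over ten regimes then produces the rates.
Statement (ii) has a separate proof, which quotes the asymptotic normality of the studentized least squares estimator.
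We remove these steps by means of two observations.
\begin{itemize}
\item The enlarged variance estimator differs from its target by $O(D_n)$, for one explicit random number $D_n$ (Lemma~\ref{lem:stab}).
This gives both (ii) and (iii).
\item The linearization correction built into the interval has a known order $\eta_n$, so nothing needs to be estimated more accurately than that.
Markov's inequality already gives $D_n=O(\eta_n)$ with four moments.
Higher moments appear useful in \cite{DGG} only because $\sqrt{1+x}$ is bounded there by $1+\sqrt{x}$.
\end{itemize}
The resulting bound is a single formula for all moment conditions, and we show that it has the right order for every distribution in the class.
For (i), the constants of the interval largely dictate the argument.
We keep the high-probability event and the probability bounds of \cite{DGG}, and our contribution is to shorten the computations.

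\medskip

The work closest to ours is \cite{DGG} itself, and we know of no other proof of its theorems.
Valid intervals with the Gaussian limiting width were obtained for bounded means in \cite{romano, austern} and, more recently, for unbounded means in \cite{ramdas}.
Those constructions concern expectations rather than regression coefficients.

\medskip

In the regression setting, the deterministic linearization that we use appears in \cite[Theorem~2.1]{KBBC} as well as in \cite{DGG}.
Lemma~\ref{lem:stab} is a quantitative form of the classical consistency argument for the sandwich estimator \cite{white}, extended to the correction term.
Transferring a normal approximation from a sum to a nearby statistic is also standard.
It is carried out for studentized least squares in \cite{KRW}, and \cite{chenshao} treat general nonlinear statistics by Stein's method.
Those papers do not address the enlarged interval, and we rely on none of their results.
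The only limit theorems behind (i)--(iii) are the law of large numbers and the Central Limit Theorem (CLT), both used for (ii) alone.

\medskip

Section~\ref{sec:notation} fixes the notation.
Section~\ref{sec:ols} recalls the interval and states the three theorems, which are proved in Appendix~\ref{app:main}.
Section~\ref{sec:tuning} and Appendix~\ref{app:tuning} deal with the optimality of the rate and are not needed for those proofs.
Appendix~\ref{app:lemma} proves the elementary probability bounds used throughout.

\section{Notation and quality measures for confidence intervals}
\label{sec:notation}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, $M'$ for the transpose and $M^\dagger$ for the Moore--Penrose inverse.
Sample averages are denoted by $\En$, so that $\En[XY]=n^{-1}\sum_{i=1}^n X_iY_i$.
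The standard Gaussian distribution function and density are $\Phi$ and $\varphi$, and $\Psi(x):=2\Phi(x)-1$.
A level $1-\alpha\in(0,1)$ is fixed throughout, and $z:=\Phi^{-1}(1-\alpha/2)$.

\subsection{Quality measures}

Let $\pi_n(\theta)$ be the probability that an interval covers its target when $n$ observations are drawn under the parameter $\theta$.
Following \cite{DGG}, the interval is \emph{non-asymptotically valid} over a set of parameters if $\pi_n(\theta)\geq1-\alpha$ for all $n\geq 1$ and all $\theta$ in that set.
It is \emph{asymptotically exact} if $\pi_n(\theta)\to1-\alpha$, either \emph{pointwise} or \emph{uniformly} over the set.
It is \emph{NAVAE} if it is non-asymptotically valid and asymptotically exact uniformly.

\section{A NAVAE confidence interval for linear regressions' coefficients}
\label{sec:ols}

\subsection{Model formulation}

The model, the assumptions and the interval in this section are those of \cite[Section~4]{DGG}.

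\begin{hyp}[Linear model]
\label{hyp:model}
The observations $(X_i,Y_i)_{i=1}^n$ are i.i.d.\ copies of $(X,Y)\in\R^p\times\R$, where $Y=X'\beta_0+\eps$, $\E[X\eps]=0$ and $\E[\|X\|^4]<+\infty$.
The matrices $\Sigma:=\E[XX']$ and $\Omega:=\E[XX'\eps^2]$ are finite and positive definite.
We call $\Theta$ the set of all such parameters $\theta=(\beta_0,P_{X,\eps})$.
\end{hyp}

The target is $u'\beta_0$, for a known vector $u\neq0$.
The least squares estimator, its residuals and the sandwich estimator are given by
\[
S:=\En[XX'],\quad \bhat:=S^\dagger\En[XY],\quad \epshat_i:=Y_i-X_i'\bhat,\quad
\Ohat:=\En[XX'\epshat^{\,2}],\quad \Vhat:=S^\dagger\Ohat S^\dagger .
\]
We also set $\Xt:=\Sigma^{-1/2}X$ and
\[
\xi:=u'\Sigma^{-1}X\eps,\quad
\sigma^2:=\E[\xi^2]=u'\Sigma^{-1}\Omega\Sigma^{-1}u,\quad
Z_n:=\frac{\sqrt n\,\En[\xi]}{\sigma},\quad
T_n:=\sqrt n\,u'(\bhat-\beta_0).
\]

\subsection{Presentation of the confidence interval}

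\subsubsection{Intuitions and assumptions}

The usual interval treats $T_n$ as if it were $\sigma Z_n$, $u'\Vhat u$ as if it were $\sigma^2$, and $Z_n$ as if it were Gaussian.
The following bounds make the cost of each approximation computable.

\begin{hyp}[Moment bounds]
\label{hyp:EE}
Given positive constants $\lreg$, $\Kreg$, $K_\eps$ and $K_\xi$, the set $\TEE$ consists of the $\theta\in\Theta$ for which
\[
\lambda_{\min}(\Sigma)\geq\lreg,\qquad
\E\big[\|\Xt\Xt'-\Id\|_F^2\big]\leq\Kreg,\qquad
\E\big[\|\Xt\eps\|^4\big]\leq K_\eps,\qquad
\E[\xi^4]\leq K_\xi\sigma^4 .
\]
\end{hyp}

Let $\Delta_n(\theta)$ be the smaller of the uniform distances from the distribution function of $Z_n$ to $\Phi$ and to the Edgeworth expansion
\begin{equation}
\label{eq:edgeworth}
x\mapsto\Phi(x)+\frac{\E[\xi^3]}{6\sigma^3\sqrt n}(1-x^2)\varphi(x).
\end{equation}
From now on, $\delta_n$ is any nonnegative number such that $\Delta_n(\theta)\leq\delta_n$ for all $\theta\in\TEE$.

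\begin{rem}[A choice of $\delta_n$]
\label{rem:BE}
The Berry--Esseen theorem \cite{berry, esseen} states that
$\sup_x|\Pt(Z_n\leq x)-\Phi(x)|\leq C_0\,\E[|\xi|^3]/(\sigma^3\sqrt n)$ for an absolute constant $C_0$.
Hence $\delta_n=C_0K_\xi^{3/4}/\sqrt n$ is always allowed.
\end{rem}

\subsubsection{Formal definition}

Take tuning parameters $\omega_n\in(0,1)$ and $a_n=1+b_n$ with $b_n>0$.
Leaving some dependence on $n$ implicit, define
\[
\gamma:=\frac{\omega_n\alpha}{2},\quad
g:=\sqrt{\frac{\Kreg}{n\gamma}},\quad
r:=\sqrt{\frac2n}\Big(\frac{K_\eps}{\gamma}\Big)^{1/4},\quad
\nu_n:=\gamma+\delta_n+\frac12\exp\Big(-\frac{n(1-1/a_n)^2}{2K_\xi}\Big).
\]
Let $n_0:=\sup\{n: g\geq1\text{ or }\nu_n\geq\alpha/2\}$, with $\sup\emptyset=0$.
For $n\leq n_0$, the interval is $\R$.
For $n>n_0$, put
\begin{gather*}
d:=\frac{r}{\sqrt{\lreg}\,(1-g)},\qquad
h:=\frac{g}{\lreg(1-g)},\qquad
\Rlin:=\sqrt n\,\|u\|\,g\,d,\\
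\Rvar:=\lreg^{-2}\,\En\big[d^2\|X\|^4+2d\|X\|^3|\epshat|\big]+h^2\tr\Ohat+2h\|\Ohat S^\dagger\|,\\
\tau_n:=\big(u'\Vhat u+\|u\|^2\Rvar\big)^{1/2},\qquad
q_n:=\Phi^{-1}(1-\alpha/2+\nu_n),
\end{gather*}
and
\[
\CI:=\Big[u'\bhat\pm\frac{\sqrt{a_n}\,q_n\tau_n+\Rlin}{\sqrt n}\Big].
\]
Substituting the values of $d$ and $h$ shows that $\Rlin$ and $\Rvar$ equal, term by term, the quantities $R_{n,\mathrm{lin}}(\omega_n\alpha/2)$ and $R_{n,\mathrm{var}}(\omega_n\alpha/2)$ of \cite{DGG}.
Our $g$ and $\nu_n$ are their $\widetilde\gamma$ and $\nu_n^{\mathrm{Edg}}$, and the numerator above is their $Q_n^{\mathrm{Edg}}$ multiplied by $\tau_n$.
The interval is therefore exactly theirs.
For $n>n_0$, its coverage and its quantile satisfy
\begin{equation}
\label{eq:coverage}
\pi_n(\theta)=\Pt\big(|T_n|\leq\sqrt{a_n}\,q_n\tau_n+\Rlin\big),
\qquad
\Psi(q_n)=1-\alpha+2\nu_n .
\end{equation}

\subsection{Properties of the confidence interval}

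We begin with validity, which is Theorem~4.3 of \cite{DGG}.
The proof is in Section~\ref{proof:valid}.

\begin{thm}[Non-asymptotic validity]
\label{thm:valid}
For all $n\geq1$, $\omega_n\in(0,1)$, $a_n>1$ and $\theta\in\TEE$, we have $\pi_n(\theta)\geq1-\alpha$.
\end{thm}

The asymptotic results of \cite{DGG} are stated under the conditions
\begin{equation}
\label{eq:tuning}
\delta_n\to0,\qquad b_n\to0,\qquad b_n\sqrt n\to+\infty,\qquad \omega_n\to0,\qquad
\eta_n:=\frac{1}{\sqrt n\,\omega_n^{3/4}}\to0,
\end{equation}
the last of which is written there as $\omega_nn^{2/3}\to+\infty$.
The next result, proved in Section~\ref{proof:pointwise}, is their Theorem~4.4.
It includes the limiting width, which is what efficiency in the sense of \cite{romano} refers to in \cite{DGG}.
The true parameter need not satisfy Assumption~\ref{hyp:EE}.

\begin{thm}[Pointwise exactness and efficiency]
\label{thm:pointwise}
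Assume \eqref{eq:tuning}.
For any positive constants $\lreg$, $\Kreg$, $K_\eps$, $K_\xi$ and any $\theta\in\Theta$, we have $\pi_n(\theta)\to1-\alpha$.
Moreover, $\sqrt n$ times the half-width of $\CI$ tends to $\sigma z$ almost surely.
\end{thm}

Uniform exactness calls for two more bounds.

\begin{hyp}[Moment bounds, continued]
\label{hyp:strict}
Given $\lambda_\eps>0$, $K_X>0$ and $\rho\in[0,+\infty]$, the set $\Tstrict$ consists of the $\theta\in\TEE$ for which $\lambda_{\min}(\Omega)\geq\lambda_\eps$ and $\E[\|X\|^{4(1+\rho)}]\leq K_X$.
When $\rho=+\infty$, the second condition means that $\|X\|\leq K_X$ almost surely.
\end{hyp}

\begin{thm}[Uniform exactness with rates]
\label{thm:uniform}
There is a constant $C$, depending only on $\alpha$, $p$ and the constants of Assumptions~\ref{hyp:EE} and~\ref{hyp:strict}, such that for all $n>n_0$ and $\theta\in\Tstrict$,
\[
0\leq\pi_n(\theta)-(1-\alpha)\leq C\,(b_n+\nu_n+\eta_n).
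\]
Under \eqref{eq:tuning}, $n_0$ is finite and the right-hand side tends to $0$, so that $\CI$ is NAVAE over $\Tstrict$.
\end{thm}

This theorem is proved in Section~\ref{proof:uniform}.
It contains Proposition~4.6 and Theorem~4.7 of \cite{DGG}.
The latter asserts, under \eqref{eq:tuning} and for large $n$, the upper bound $C(\sqrt{b_n}+\nu_n+\mathfrak e_n)$, where
\[
\mathfrak e_n=
\begin{cases}
\sqrt{\eta_n} & \text{if }\rho=0,\\
\min\big\{\sqrt{\eta_n},\ \eta_n+(n\omega_n)^{-1/4}+n^{-\min(\rho,(1+\rho)/2)}\ln n\big\} & \text{if }0<\rho<+\infty,\\
\eta_n+(n\omega_n)^{-1/4} & \text{if }\rho=+\infty.
\end{cases}
\]
As soon as $b_n\leq1$ and $\eta_n\leq1$, we have $b_n\leq\sqrt{b_n}$, and $\eta_n\leq\mathfrak e_n$ in all three cases.

\section{Practical considerations: choice of the tuning parameters}
\label{sec:tuning}

The crude estimates behind Theorem~\ref{thm:uniform} lose only a constant factor.
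This is the content of the next proposition, proved in Appendix~\ref{app:tuning}.

\begin{prop}
\label{prop:lower}
Assume \eqref{eq:tuning}.
There exist $c>0$ and $n_*$ such that, for all $n\geq n_*$ and $\theta\in\TEE$,
\[
\pi_n(\theta)-(1-\alpha)\geq c\,(b_n+\nu_n+\eta_n).
\]
\end{prop}

Tuning the interval therefore amounts to balancing $\omega_n$ against $\eta_n$.

\begin{cor}
\label{cor:rates}
\begin{enumerate}
\item[(i)] Let $\omega_n=n^{-s}$ and $b_n=n^{-s'}$, with $0<s\leq2/7$ and $s\leq s'<1/2$, and let $\delta_n=O(n^{-s})$.
Then, for every $\rho\in[0,+\infty]$,
\[
\sup_{\theta\in\Tstrict}|\pi_n(\theta)-(1-\alpha)|=O(n^{-s}).
\]
\item[(ii)] For any tuning that satisfies \eqref{eq:tuning}, there is $c>0$ such that $\pi_n(\theta)\geq1-\alpha+c\,n^{-2/7}$ for all large $n$ and all $\theta\in\TEE$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), the conditions \eqref{eq:tuning} hold, $\eta_n=n^{3s/4-1/2}\leq n^{-s}$, and the exponential term in $\nu_n$ decays faster than any power of $n$.
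Theorem~\ref{thm:uniform} gives the claim.
For (ii), combine Proposition~\ref{prop:lower} with $\nu_n\geq\omega_n\alpha/2$ and $\max(\omega_n,\eta_n)\geq\omega_n^{3/7}\eta_n^{4/7}=n^{-2/7}$.
\end{proof}

The best order is thus $n^{-2/7}$.
It is reached with $\omega_n=b_n=n^{-2/7}$ and the $\delta_n$ of Remark~\ref{rem:BE}, and moments of $X$ beyond the fourth do not improve it.
The rates in Proposition~4.8 of \cite{DGG} are the cases $s\in[2/11,1/5]$, $s'\in[2/5,1/2)$ of (i).
That proposition is stated without a rate for $\delta_n$, but its proof takes $\delta_n=O(n^{-1/2})$.
Since $\nu_n\geq\delta_n$, Proposition~\ref{prop:lower} shows that our condition $\delta_n=O(n^{-s})$ cannot be dropped.

\appendix

\section{Proof of results in Section~\ref{sec:ols}}
\label{app:main}

Multiplying $u$ by a positive number rescales the target and the interval by that number, so we take $\|u\|=1$.
We write
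\[
\St:=\En[\Xt\Xt'],\qquad \zeta:=\En[\Xt\eps],\qquad \Omega_n:=\En[XX'\eps^2],\qquad
\mathcal A:=\big\{\|\St-\Id\|\leq g,\ \|\zeta\|\leq r\big\}.
\]
The letter $C$ denotes constants of the kind described in Theorem~\ref{thm:uniform}, whose value may change from one occurrence to the next.
By their definitions, $g$, $r$ and $\sqrt n\,gr$ are constant multiples of $\omega_n^{1/4}\eta_n$, $\omega_n^{1/2}\eta_n$ and $\eta_n$, respectively.
Hence
\begin{equation}
\label{eq:sizes}
g\leq C\eta_n,\qquad\text{and}\qquad
h+d\,\omega_n^{-1/2}+\Rlin\leq C\eta_n\quad\text{if } g\leq1/2 .
\end{equation}
Under \eqref{eq:tuning}, we have $g\to0$, and $\nu_n\to0$ because $n(1-1/a_n)^2=nb_n^2/a_n^2\to+\infty$.
In that case $n_0$ is finite and $q_n\to z$.

\subsection{Two deterministic lemmas}

The first lemma says that the corrections are large enough.
It condenses Step~1 of the validity proof in \cite{DGG}.

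\begin{lemma}[Domination]
\label{lem:dom}
Let $\theta\in\TEE$ and $n>n_0$. On $\mathcal A$,
\[
\|S^\dagger-\Sigma^{-1}\|\leq h,\qquad
\|\bhat-\beta_0\|\leq d,\qquad
|T_n-\sigma Z_n|\leq\frac{\|\zeta\|}{r}\Rlin\leq\Rlin,\qquad
\En[\xi^2]\leq\tau_n^2 .
\]
\end{lemma}

\begin{proof}
The eigenvalues of $\St$ lie in $[1-g,1+g]$ and $g<1$.
Thus $S=\Sigma^{1/2}\St\Sigma^{1/2}$ is invertible, $\|\St^{-1}\|\leq1/(1-g)$ and $\|\St^{-1}-\Id\|\leq g/(1-g)$.
The matrix $B:=\Sigma^{-1/2}$ has norm at most $\lreg^{-1/2}$, and the first three claims can be read off from
\[
S^{-1}-\Sigma^{-1}=B(\St^{-1}-\Id)B,\qquad
\bhat-\beta_0=B\St^{-1}\zeta,\qquad
T_n-\sigma Z_n=\sqrt n\,u'B(\St^{-1}-\Id)\zeta .
\]
Next, write $v:=\Sigma^{-1}u=S^{-1}u+w$, where $\|v\|\leq1/\lreg$ and $\|w\|\leq h$.
Since $\xi_i=v'X_i\eps_i$ and $|\eps_i|\leq|\epshat_i|+d\|X_i\|$,
\begin{align*}
\En[\xi^2]-v'\Ohat v&\leq\lreg^{-2}\,\En\big[d^2\|X\|^4+2d\|X\|^3|\epshat|\big],\\
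v'\Ohat v-u'\Vhat u&=w'\Ohat w+2w'\Ohat S^{-1}u\leq h^2\tr\Ohat+2h\|\Ohat S^{-1}\| .
\end{align*}
The two upper bounds add up to $\Rvar$.
\end{proof}

The second lemma says that the corrected variance stays close to $\sigma^2$.
All sources of error are gathered in the random number
\[
D_n:=h+\|S^\dagger-\Sigma^{-1}\|+\|\Omega_n-\Omega\|+\big(d+\|\bhat-\beta_0\|\big)\,\En\big[\|X\|^4\big]^{1/2}.
\]

\begin{lemma}[Stability]
\label{lem:stab}
Let $\theta\in\Theta$ and $n>n_0$.
If $D_n\leq1$, then $\tau_n^2=\sigma^2+O(D_n)$, where the implied constant depends only on $p$, $\lreg$ and upper bounds on $\|\Sigma^{-1}\|$ and $\|\Omega\|$.
\end{lemma}

\begin{proof}
We have $|\epshat_i-\eps_i|\leq\|\bhat-\beta_0\|\,\|X_i\|$.
By the Cauchy--Schwarz inequality,
\[
\|\Ohat-\Omega_n\|
\leq\En\big[\|\bhat-\beta_0\|^2\|X\|^4+2\|\bhat-\beta_0\|\,\|X\|^3|\eps|\big]
\leq D_n^2+2D_n(\tr\Omega_n)^{1/2}.
\]
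Since $\|\Omega_n-\Omega\|\leq D_n\leq1$, this gives $\Ohat=\Omega+O(D_n)$.
We also have $S^\dagger=\Sigma^{-1}+O(D_n)$, and therefore $u'\Vhat u=u'S^\dagger\Ohat S^\dagger u=\sigma^2+O(D_n)$.
By Cauchy--Schwarz again,
\[
0\leq\Rvar\leq\lreg^{-2}\big(D_n^2+2D_n(\tr\Ohat)^{1/2}\big)+D_n^2\tr\Ohat+2D_n\|\Ohat S^\dagger\|=O(D_n).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:valid} (non-asymptotic validity)}
\label{proof:valid}

There is nothing to prove for $n\leq n_0$, so let $n>n_0$.
Suppose that $\mathcal A$ holds, that $\En[\xi^2]\geq\sigma^2/a_n$ and that $|Z_n|\leq q_n$.
Then Lemma~\ref{lem:dom} gives
\[
|T_n|\leq\sigma q_n+\Rlin\leq\sqrt{a_n}\,q_n\tau_n+\Rlin ,
\]
so the interval covers.
Apply Lemma~\ref{lem:prob} with $\kappa=1$ and $t=1-1/a_n$.
By a union bound and \eqref{eq:coverage},
\[
\pi_n(\theta)\geq\Psi(q_n)-2\delta_n-2\gamma-\exp\Big(-\frac{n(1-1/a_n)^2}{2K_\xi}\Big)=\Psi(q_n)-2\nu_n=1-\alpha .
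\tag*{$\Box$}
\]

\subsection{Proof of Theorem~\ref{thm:pointwise} (pointwise exactness and efficiency)}
\label{proof:pointwise}

By the strong law of large numbers, $S$, $\En[X\eps]$, $\Omega_n$ and $\En[\|X\|^4]$ converge almost surely to their expectations.
In particular, $S$ is eventually invertible, $S^\dagger\to\Sigma^{-1}$ and $\bhat\to\beta_0$.
By \eqref{eq:sizes}, $h$, $d$ and $\Rlin$ tend to $0$.
Hence $D_n\to0$ almost surely, and Lemma~\ref{lem:stab} yields
\[
\sqrt{a_n}\,q_n\tau_n+\Rlin\to\sigma z\quad\text{almost surely}.
\]
When $S$ is invertible, $T_n=u'S^{-1}\sqrt n\,\En[X\eps]$.
By the CLT and Slutsky's lemma, $T_n$ converges in distribution to $\mathcal N(0,\sigma^2)$, and \eqref{eq:coverage} gives $\pi_n(\theta)\to\Psi(z)=1-\alpha$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:uniform} (uniform exactness with rates)}
\label{proof:uniform}

In view of Theorem~\ref{thm:valid} and the comments after \eqref{eq:sizes}, only the upper bound remains.
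We may assume that $\eta_n$ is smaller than a constant of our choice, since the bound is otherwise trivial for $C$ large.
In particular, we may assume $g\leq1/2$.

Whatever the value of $\rho$, Assumption~\ref{hyp:strict} gives $\E[\|X\|^4]\leq C$, and so $\|\Sigma\|\leq C$.
It follows that
\[
\|\Omega\|^2\leq\E\big[\|X\eps\|^4\big]\leq\|\Sigma\|^2K_\eps\leq C,
\qquad
\sigma^2\geq\lambda_\eps/\|\Sigma\|^2\geq1/C .
\]
As $\|\Sigma^{-1}\|\leq1/\lreg$, the constant in Lemma~\ref{lem:stab} is uniform over $\Tstrict$.

\paragraph{Step 1. Control of $D_n$.}
Let
\[
\mathcal B:=\big\{\En\big[\|X\|^4\big]+n\|\Omega_n-\Omega\|^2\leq1/\omega_n\big\}.
\]
By Lemma~\ref{lem:prob}(i), the random variable defining $\mathcal B$ has expectation at most $C$.
Markov's inequality and Lemma~\ref{lem:prob}(i)--(ii) then show that $\mathcal A\cap\mathcal B$ fails with probability at most $C\omega_n$.
On $\mathcal A\cap\mathcal B$, Lemma~\ref{lem:dom} and \eqref{eq:sizes} give
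\[
D_n\leq2h+(n\omega_n)^{-1/2}+2d\,\omega_n^{-1/2}\leq C\eta_n\leq1 ,
\]
so that $\tau_n^2\leq\sigma^2(1+C\eta_n)$ by Lemma~\ref{lem:stab}.

\paragraph{Step 2. Conclusion.}
Suppose that the interval covers and that $\mathcal A\cap\mathcal B$ holds.
By Lemma~\ref{lem:dom} and the inequality $\sqrt{(1+x)(1+y)}\leq1+(x+y)/2$,
\[
|Z_n|\leq q_n\sqrt{(1+b_n)(1+C\eta_n)}+2\Rlin/\sigma\leq q_n+(1+q_n)t,
\qquad t:=C(b_n+\eta_n).
\]
The function $\Psi$ is concave on $[0,+\infty)$ with derivative $2\varphi$, and $(1+x)\varphi(x)\leq1$ there.
Thus $\Psi(q_n+(1+q_n)t)\leq\Psi(q_n)+2t$.
By Lemma~\ref{lem:prob}(iv) and \eqref{eq:coverage},
\[
\pi_n(\theta)\leq1-\alpha+2\nu_n+2t+2\delta_n+C\omega_n .
\]
Since $\delta_n+\omega_n\alpha/2\leq\nu_n$, the proof is complete. \hfill$\Box$

\section{Proof of results in Section~\ref{sec:tuning}}
\label{app:tuning}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
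We repeat the proof of Theorem~\ref{thm:valid} and keep track of the slack.
All estimates are uniform over $\TEE$ and hold for $n$ large enough.
Let $\kappa:=(5/6)^{1/4}$ and $t_n:=(n\omega_n)^{-1/2}=o(\eta_n)$, and consider the event
\[
\mathcal A':=\big\{\|\St-\Id\|\leq g,\ \|\zeta\|\leq\kappa r,\ \En[\xi^2]\geq(1-t_n)\sigma^2\big\}\subseteq\mathcal A .
\]
By Lemma~\ref{lem:prob}, it fails with probability at most
\[
\gamma+0.9\gamma+\exp\big(-1/(2K_\xi\omega_n)\big)\leq1.95\gamma\leq1.95\nu_n .
\]
On $\mathcal A'$, Lemma~\ref{lem:dom} gives $|T_n|\leq\sigma|Z_n|+\kappa\Rlin$ and $\tau_n\geq\sigma\sqrt{1-t_n}$.
Moreover, $\sigma^2\leq\sqrt{K_\eps}/\lreg$ and $\Rlin\geq\sqrt n\,gr/\sqrt{\lreg}$, so $(1-\kappa)\Rlin/\sigma\geq c_1\eta_n$ for a constant $c_1>0$.
On $\mathcal A'$, the interval therefore covers as soon as
\[
|Z_n|\leq x_n:=q_n\sqrt{(1+b_n)(1-t_n)}+c_1\eta_n .
\]
Both $x_n$ and $q_n$ tend to $z>0$, and $x_n-q_n=(z/2+o(1))\,b_n+(c_1+o(1))\,\eta_n$.
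By the mean value theorem, $\Psi(x_n)\geq\Psi(q_n)+c_2(b_n+\eta_n)$ for a constant $c_2>0$.
Lemma~\ref{lem:prob}(iv) and \eqref{eq:coverage} now give
\[
\pi_n(\theta)\geq1-\alpha+0.05\,\nu_n+c_2(b_n+\eta_n)-2\Delta_n(\theta).
\]
Finally, $\Delta_n(\theta)=O(n^{-1/2})=o(\eta_n)$ by Remark~\ref{rem:BE}.
\end{proof}

\section{Additional lemma}
\label{app:lemma}

The bounds below are standard, and versions of all four are used in \cite{DGG}.
Part (iii) is a case of the inequality in \cite{maurer}.
We keep the notation of Appendix~\ref{app:main}.

\begin{lemma}
\label{lem:prob}
Let $\theta\in\TEE$ and $n\geq1$. For all $\kappa,t,x>0$,
\begin{enumerate}
\item[(i)] $\Pt(\|\St-\Id\|>g)\leq\gamma$ \ and \ $n\,\E[\|\Omega_n-\Omega\|^2]\leq\E[\|X\eps\|^4]$;
\item[(ii)] $\Pt(\|\zeta\|>\kappa r)\leq3\gamma/(4\kappa^4)$;
\item[(iii)] $\Pt\big(\En[\xi^2]<(1-t)\sigma^2\big)\leq\exp\big(-nt^2/(2K_\xi)\big)$;
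\item[(iv)] $\big|\Pt(|Z_n|\leq x)-\Psi(x)\big|\leq2\Delta_n(\theta)\leq2\delta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For i.i.d.\ random matrices $M_i$, summing the variances of the entries gives
\[
n\,\E\big[\|\En[M]-\E[M]\|^2\big]\leq\E\big[\|M-\E[M]\|_F^2\big]\leq\E\big[\|M\|_F^2\big].
\]
For the first claim, take $M=\Xt\Xt'-\Id$ and use Markov's inequality.
For the second, take $M=XX'\eps^2$.

(ii) The vectors $W_i:=\Xt_i\eps_i$ are independent and centered, and
$n^4\,\E[\|\zeta\|^4]=\sum_{i,j,k,l}\E[(W_i'W_j)(W_k'W_l)]$.
A term vanishes if some index occurs only once.
At most $3n^2$ terms remain, and each is at most $K_\eps$ by H\"older's inequality.
Markov's inequality concludes, since $r^4=4K_\eps/(n^2\gamma)$.

(iii) Let $s:=t/K_\xi$.
As $e^{-y}\leq1-y+y^2/2$ for $y\geq0$, we have
$\E[e^{-s\xi^2/\sigma^2}]\leq1-s+K_\xi s^2/2\leq e^{-s+K_\xi s^2/2}$.
By Markov's inequality, the probability is at most
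$e^{ns(1-t)}e^{n(-s+K_\xi s^2/2)}=e^{-nt^2/(2K_\xi)}$.

(iv) Let $G$ be whichever of $\Phi$ and the function \eqref{eq:edgeworth} achieves $\Delta_n(\theta)$.
Since $G-\Phi$ is even, $G(x)-G(-x)=\Psi(x)$.
Now $\Pt(Z_n\leq x)$ is within $\Delta_n(\theta)$ of $G(x)$.
Taking left limits and using the continuity of $G$, we see that $\Pt(Z_n<-x)$ is within $\Delta_n(\theta)$ of $G(-x)$.
Subtracting gives the claim.
\end{proof}

\end{document}
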